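\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem*{maintheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\QM}{{\mathbb Q}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\cerc}{{\mathbb S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A short proof of the Carron--Herzlich theorem]{A short proof of the
classification of\\ conformally flat manifolds with\\ nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

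\begin{abstract}
We give a short proof of the classification, due to S.~Zhu and to G.~Carron
and M.~Herzlich, of complete conformally flat manifolds of dimension $n\geq 3$
with nonnegative Ricci curvature. The developing map is shown to be injective
by lifting coordinate hyperplanes with Morrey's inequality. The rigidity of the
quotients of $\RM^n$ follows from the minimum principle, applied to one explicit
function. Both arguments are the same in all dimensions.
\end{abstract}

\maketitle

This note is about complete, locally conformally flat manifolds whose Ricci
curvature is nonnegative. The starting point of the subject is a theorem of
R.~Schoen and S.~T.~Yau \cite{SY}: under the weaker assumption of nonnegative
scalar curvature, the universal covering embeds conformally in the sphere. In low
dimensions their argument needed an extension of the positive mass theorem, and
the general statement was completed much later through the work of M.~Lesourd,
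R.~Unger and S.~T.~Yau \cite{LUY} and of O.~Chodosh and C.~Li \cite{CL}.

\smallskip

For nonnegative Ricci curvature, M.-H.~Noronha \cite{Nor} treated closed
manifolds, and S.~Zhu \cite{Zhu} determined the possible universal coverings.
G.~Carron and M.~Herzlich \cite{CH} then classified the manifolds themselves.
Our aim is to give a simple proof of their result. Manifolds are connected,
and the sphere in the third case may have any radius.

\begin{maintheo}[Zhu, Carron--Herzlich]
A complete, locally conformally flat manifold $(M,g)$ of dimension $n\geq 3$
with $\Ric\geq 0$ belongs to exactly one of the following classes:

{\upshape 1.} $(M,g)$ is not flat and is globally conformal to $\RM^n$;

{\upshape 2.} $(M,g)$ is globally conformal to a spherical spaceform
$\cerc^n/\Gamma$;

{\upshape 3.} $(M,g)$ is locally isometric to the cylinder
$\RM\times\cerc^{n-1}$;

{\upshape 4.} $(M,g)$ is flat.
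\end{maintheo}

The proof in \cite{CH} has three substantial steps. The developing map is shown
to be injective by the Green function method of \cite{SY}, with separate
arguments for $n=3$, $n=4$ and $n\geq 5$. The complement of its image is shown to
be finite, using a capacity estimate from \cite{CH02} and the finiteness of the
number of ends. Finally, the quotients of $\RM^n$ are reduced by Bieberbach's
theorem to $\TM^k\times\RM^{n-k}$, and are studied in three cases according to
$k$, the main one by averaging and a pair of differential inequalities.

\smallskip

We replace the first two steps by a single argument, given in the Appendix. The
volume bound and Morrey's inequality imply that almost every coordinate
hyperplane lifts through the developing map. The rational translations then lift
and commute, and this forces injectivity. The same hyperplanes separate any two
omitted points. We replace the third step by the argument of Section~1, which
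uses only one nontrivial deck transformation. Apart from standard facts of
Riemannian and conformal geometry, we rely only on Bishop's volume bound, the
Cheeger--Gromoll splitting theorem, Morrey's inequality and the minimum
principle.

\smallskip

The injectivity statement of the Appendix is not new. It is a special case of the
global homeomorphism theorem of V.~A.~Zorich and M.~Gromov for quasiconformal
immersions of $n$-parabolic manifolds (\cite{Zor67}, \cite[6.30]{Gro},
\cite{Zor00}), whose proof uses moduli of curve families. For conformal
immersions it was also proved by S.~Ma and J.~Qing \cite[Theorem 1.3]{MQ2}, along
the lines of \cite{SY}. We take from Zorich the idea that parabolicity makes the
obstructions to lifting negligible. Applying the Sobolev embedding on almost every
hypersurface is a classical device, used by F.~W.~Gehring \cite{Geh}. In
Section~1, the component of the Ricci tensor that we test is one of those used in
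\cite{CH}, and our choice of barrier is guided by the link between Ricci curvature
and the $n$-Laplacian found by V.~Bonini, S.~Ma and J.~Qing \cite{BMQ,MQ1}. None of
these results is used in the proofs. What we contribute is the two short arguments,
which we have not found in the literature.

\section{Periodic conformally flat metrics on $\RM^n$\\ with nonnegative Ricci
curvature}

There are complete, non-flat, rotationally symmetric conformal metrics on $\RM^n$
with $\Ric\geq0$, see \cite[\S 1]{CH}. We show here that a symmetry without fixed
points leaves no such freedom. Let $g_0$ be the Euclidean metric and
$\Delta=\sum_i\partial_i^2$. The Ricci tensor of $g=e^{2f}g_0$ is
\cite[1.159]{Bes}
\begin{equation}\label{eq:ric}
\Ric=-(n-2)\,(Ddf-df\otimes df)-\bigl(\Delta f+(n-2)|df|^2\bigr)\,g_0 .
\end{equation}

\begin{prop}\label{prop:periodic}
Let $g=e^{2f}g_0$ be a smooth metric on $\RM^n$, $n\geq3$, with $\Ric\geq0$. If
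$f$ is invariant under a Euclidean isometry $\gamma$ without fixed points, then
$f$ is constant.
\end{prop}

\begin{proof}
The trace of \eqref{eq:ric} gives $\Delta f+\frac{n-2}{2}|df|^2\leq0$. Thus both
$f$ and $u=e^{(n-2)f/2}$ are superharmonic. Since $u>0$, the minimum principle on
$\{|x|\geq1\}$ gives $u\geq c\,|x|^{2-n}$ there, with $c=\min_{|x|=1}u$. In other
words,
\begin{equation}\label{eq:log}
f(x)\geq-2\log|x|-C\qquad\text{for }|x|\geq1 .
\end{equation}

Write $\gamma(x)=Ax+b$. As
$\RM^n=\ker(A-I)\oplus\operatorname{im}(A-I)$, we can choose the origin so that
$Ab=b$. We have $b\neq0$ because $\gamma$ has no fixed point. Let $r$ be the
Euclidean distance to the axis $L=\RM b$, and for $\varepsilon>0$ set
\[ F=f+\varepsilon v,\qquad v=r^{1/n}. \]
The function $F$ is $\gamma$-invariant, and every orbit of $\gamma$ meets the slab
$\{0\leq\langle x,b\rangle\leq|b|^2\}$. In this slab $|x|\leq r+|b|$, so $F$ tends
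to $+\infty$ at infinity there, by \eqref{eq:log}. Hence $F$ attains its minimum
over $\RM^n$ at some point $p$.

Suppose that $p\notin L$. At $p$ we have $df=-\varepsilon\,dv$ and
$Ddf\geq-\varepsilon\,Ddv$. In particular $df$ is a multiple of $dr$, so the
quadratic terms of \eqref{eq:ric} cancel in the direction $\partial_r$. Using
$\Delta v=v''+(n-2)v'/r$, we find at $p$
\begin{align*}
\Ric(\partial_r,\partial_r)
&=-(n-2)\,Ddf(\partial_r,\partial_r)-\Delta f\\
&\leq\varepsilon\Bigl((n-1)\,v''+\frac{n-2}{r}\,v'\Bigr)
=-\frac{\varepsilon}{n^2}\,r^{\frac1n-2}<0 ,
\end{align*}
which is impossible.

Therefore $p\in L$, and $f+\varepsilon v\geq\min_Lf$ on $\RM^n$; the minimum
exists because $f$ is periodic along $L$. Letting $\varepsilon\to0$, we see that
the superharmonic function $f$ attains its minimum over $\RM^n$. It is thus
constant.
\end{proof}

\section{The proof}

We first embed the universal covering in the sphere, and then distinguish three
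cases according to the number of omitted points.

\smallskip

Let $(N,g)$ be the universal covering of $M$ and $\Gamma$ its deck group. Recall
Liouville's theorem: for $n\geq3$, a conformal diffeomorphism between connected
open subsets of $\cerc^n=\RM^n\cup\{\infty\}$ is the restriction of a M\"obius
transformation. By analytic continuation of a conformal chart, it provides a
conformal local diffeomorphism $\Phi:N\to\cerc^n$, the developing map \cite{Kui}.
After composing with a rotation, we assume that $\infty\in\Phi(N)$.

Since $\Ric\geq0$, Bishop's inequality gives $\vol B(o,t)\leq Ct^n$ for $o\in N$
and all $t>0$. So Theorem~\ref{th:inj}, proved in the Appendix, applies. It
identifies $N$ conformally with a domain $\Omega\subset\cerc^n$ which contains,
for each $i$, the hyperplanes $\{x_i=c\}$ for a dense set of values of $c$. In
particular $\Omega$ is dense. Let $K=\cerc^n\setminus\Omega\subset\RM^n$.

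\medskip

\noindent(1) \textsl{$K$ is empty.} Then $\Gamma$ is a finite group of M\"obius
transformations acting freely on $\cerc^n$. It acts isometrically on the
hyperbolic ball bounded by $\cerc^n$, where it fixes the circumcentre of any
orbit. Moving this point to the origin conjugates $\Gamma$ into $O(n+1)$. Hence
$M$ is conformal to a spherical spaceform.

\medskip

\noindent(2) \textsl{$K$ has at least two points.} Two such points lie strictly on
opposite sides of a coordinate hyperplane $H\subset\Omega$. Take sequences $p_j$
and $q_j$ in $\Omega$ converging to these two points. They leave every compact
subset of $N$, and for large $j$ they are separated by the compact set
$H\cup\{\infty\}\subset\Omega$. Minimizing geodesics from $p_j$ to $q_j$ must meet
this set, so a subsequence converges to a line. By the splitting theorem
\cite{CG}, a complete manifold with $\Ric\geq0$ that contains a line is a
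Riemannian product with $\RM$. Thus $N=\RM\times Y$, with $Y$ complete and simply
connected.

It is classical that $Y$ then has constant curvature \cite{Laf}; here is the
reason. On a conformally flat manifold, the Schouten tensor
$P=\frac1{n-2}\bigl(\Ric-\frac{\Scal}{2(n-1)}\,g\bigr)$ has the following two
properties \cite[Chapter~1]{Bes}: $\nabla P$ is totally symmetric, and the
sectional curvature of an orthonormal pair $(e,e')$ is $P(e,e)+P(e',e')$. Let $T$
be the parallel unit field along $\RM$, and $a=P(T,T)$. Planes containing $T$ have
zero curvature, so $P(e,e)=-a$ for every unit vector $e$ tangent to $Y$. All
sectional curvatures of $Y$ at a given point therefore equal $-2a$. Moreover
$\nabla_TP=0$ on the product, so
\[ da(e)=(\nabla_eP)(T,T)=(\nabla_TP)(e,T)=0 . \]

The curvature of $Y$ is thus constant, and it is nonnegative because
$\Ric\geq0$. It is not zero, since in $\RM^n$ no compact set separates two
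sequences that go to infinity. So $Y$ is a round sphere, and $M$ is locally
isometric to the cylinder.

\medskip

\noindent(3) \textsl{$K$ is a single point.} A M\"obius transformation sends this
point to $\infty$, so that $(N,g)=(\RM^n,e^{2f}g_0)$. If $\Gamma$ is trivial, $M$
belongs to the first or the fourth class. Otherwise let $\gamma\neq1$ in $\Gamma$.
By Liouville's theorem, $\gamma$ is a similarity of $\RM^n$. Its ratio is $1$, for
otherwise $\gamma$ or $\gamma^{-1}$ would be a contraction and would have a fixed
point. So $\gamma$ preserves both $g_0$ and $g$, which means that
$f\circ\gamma=f$. By Proposition~\ref{prop:periodic}, $f$ is constant and $M$ is
flat.

\medskip

It remains to see that the classes are disjoint. The universal covering is
diffeomorphic to $\cerc^n$ in the second class and to $\RM^n$ in the first and
fourth. In the third it is $\RM\times\cerc^{n-1}$, since a complete, simply
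connected, locally symmetric space is determined by its local geometry. These
three manifolds are not homeomorphic to each other, and flatness distinguishes the
first class from the fourth. \qed

\begin{rem}
Completeness plays no role in Proposition~\ref{prop:periodic}. The exponent $1/n$
may be replaced there by any number in $(0,\frac1{n-1})$. The threshold comes from
the function $r^{1/(n-1)}$, which is $n$-harmonic away from the axis.
\end{rem}

\section*{Appendix}

We now prove the injectivity result used above. It involves no curvature
assumption.

\begin{theo}\label{th:inj}
Let $(N,g)$ be a complete manifold of dimension $n\geq3$ such that
$\vol B(o,t)\leq Ct^n$ for some $o\in N$ and all $t>0$. Then every conformal local
diffeomorphism $\Phi:N\to\RM^n\cup\{\infty\}$ is injective. Moreover, for each
$i$, its image contains the hyperplanes $\{x_i=c\}$ for a dense set of
$c\in\RM$.
\end{theo}

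We use Morrey's inequality in the following form
\cite[Lemmas 7.12 and 7.16]{GT}: \emph{a locally Lipschitz function on a bounded
open ball $B\subset\RM^{n-1}$ whose gradient is in $L^n(B)$ is bounded on $B$.}

\smallskip

Set $\delta=2+\dist(o,\cdot)$ and $w=\log\log\delta$. By completeness, the sublevel
sets of $w$ are compact. The pointwise Lipschitz constant of $w$ is at most
$\rho=(\delta\log\delta)^{-1}$. Summing over the sets
$\{2^j\leq\delta<2^{j+1}\}$, we get
\[ \int_N\rho^n\,d\!\vol_g\ \leq\
\sum_{j\geq1}\frac{C\,2^{(j+1)n}}{(2^j\,j\log2)^n}\ <\ \infty . \]

The open set $X=\Phi^{-1}(\RM^n)$ is connected, being the complement of a closed
discrete subset of $N$. We give it the flat metric $\bar g=\Phi^*g_0$, and write
$g=\lambda^2\bar g$ and $h=\lambda\rho$. The pointwise Lipschitz constant of $w$
for $\bar g$ is at most $h$, and
\[ \int_Xh^n\,d\!\vol_{\bar g}=\int_X\rho^n\,d\!\vol_g<\infty . \]
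Call a hyperplane $H\subset\RM^n$ \emph{good} if $h^n$ is integrable on the
hypersurface $\Phi^{-1}(H)$, for the measure induced by $\bar g$. By Fubini's
theorem, applied in countably many charts given by $\Phi$, the hyperplane
$\{x_i=c\}$ is good for each $i$ and almost every $c$.

\begin{lem}\label{lem:lift}
If $H$ is good and $p\in\Phi^{-1}(H)$, there is a smooth map $s:H\to X$ with
$\Phi\circ s=\operatorname{id}_H$ and $s(\Phi(p))=p$.
\end{lem}

\begin{proof}
Let $\Sigma=\Phi^{-1}(H)$ with the metric induced by $\bar g$, so that
$\Phi:\Sigma\to H$ is a local isometry. Use $d\Phi_p$ to identify $T_p\Sigma$ with
$H$, the origin corresponding to $\Phi(p)$. Let $B\subset H$ be the largest open
ball centred at $\Phi(p)$, possibly all of $H$, on which the exponential map $s$
of $\Sigma$ at $p$ is defined. Since $\Phi$ maps geodesics to straight lines,
$\Phi\circ s=\operatorname{id}_B$. In particular $s$ is an isometric embedding.

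Suppose that $B\neq H$. We have $|d(w\circ s)|\leq h\circ s$ almost everywhere,
and $h\circ s\in L^n(B)$ because $H$ is good. By Morrey's inequality $w\circ s$ is
bounded, so $s(B)$ has compact closure in $N$. This closure is mapped by $\Phi$
into $\overline B\subset H$, and hence is a compact subset of $\Sigma$. Unit speed
geodesics of $\Sigma$ starting in a compact set exist for a uniform positive time.
So $s$ is defined on a larger ball, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inj}]
A countable union of null sets is null. After a translation of $\RM^n$, we may
therefore assume that all the hyperplanes $\{x_i=q\}$ with $q\in\QM$ are good. Let
$\Lambda=\Phi^{-1}(\QM^n)$, a dense subset of $X$, and let $(e_i)$ be the standard
basis of $\RM^n$.

For $p\in\Lambda$ and $q\in\QM$, we define $\tau_i^q(p)\in\Lambda$ as the endpoint
of the lift, starting at $p$, of the segment from $\Phi(p)$ to $\Phi(p)+qe_i$.
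Lifts through a local diffeomorphism are unique. To see that this one exists, and
to compare two such maps, fix indices $i$ and $j$, possibly equal. As $n\geq3$,
there is an index $k\notin\{i,j\}$. The hyperplane $H$ through $\Phi(p)$ orthogonal
to $e_k$ is good, and it is parallel to $e_i$ and $e_j$. With $s$ as in
Lemma~\ref{lem:lift}, the required lifts are images of segments under $s$, and
\[ \tau_i^q\tau_j^{q'}(p)=s\bigl(\Phi(p)+qe_i+q'e_j\bigr)
\qquad(q,q'\in\QM). \]
Thus the maps $\tau_i^q$ are well defined, commute with each other, and satisfy
$\tau_i^q\tau_i^{q'}=\tau_i^{q+q'}$. They define an action of $\QM^n$ on $\Lambda$
such that
\begin{equation}\label{eq:equiv}
\Phi(z\cdot p)=\Phi(p)+z\qquad(z\in\QM^n,\ p\in\Lambda).
\end{equation}

This action is transitive. Indeed, call \emph{box} an open subset of $X$ that
$\Phi$ maps diffeomorphically onto an open cube with edges parallel to the axes.
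Two points of $\Lambda$ in the same box are in the same orbit, as one sees by
changing one coordinate at a time. Two boxes that meet share a point of $\Lambda$.
Since $X$ is connected and covered by boxes, any two of its points are joined by a
finite chain of overlapping boxes.

By transitivity and \eqref{eq:equiv}, $\Phi$ is a bijection from $\Lambda$ onto
$\QM^n$. If two distinct points of $N$ had the same image, they would have disjoint
open neighbourhoods whose images meet in a nonempty open set. That set would
contain a point of $\QM^n$ with two preimages. Hence $\Phi$ is injective. Finally,
each hyperplane $\{x_i=q\}$ with $q\in\QM$ is good and meets $\QM^n=\Phi(\Lambda)$,
so it lies in the image of $\Phi$ by Lemma~\ref{lem:lift}.
\end{proof}

\end{document}
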